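# Extracting Correlated Mechanisms from Heterogeneous Effects: A Necessary and Sufficient Condition for Identifying Mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Researchers often hope that variation in treatment effects across subgroups will reveal how a treatment works. Existing strategies of this kind require the mechanism of interest to be unrelated to other mechanisms, and they restrict how the mediator acts on the outcome. We give a strategy that needs neither restriction. It allows unmeasured mediator–outcome confounders that modify every pathway, and it uses no instrument or negative control. Beyond randomization, we assume that the subgroups are in general position, which holds with probability one under diffuse random heterogeneity. For a discrete mediator with overlap, the average causal mediation effect is then identified if and only if the subgroup tables are linearly dependent and a particular regression across subgroups fits exactly. Both conditions are observable. When they hold we give a formula, and when they fail we give sharp bounds. Seven subgroups suffice for a binary mediator and one latent trait. We extend the formula to continuous mediators, establish root-$N$ inference, and construct a finite-sample confidence interval that remains valid when the regression does not fit and has optimal length, up to constants, when it does.

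## 1 Introduction

"When does knowing *for whom* a treatment works tell us *why* it works?" A randomized experiment identifies the treatment effect in every subgroup, but not the part of it that passes through a mediator. The usual remedy assumes that the mediator is unconfounded (Imai, Keele and Yamamoto 2010). Fu (2024) proposes to use heterogeneity instead, by regressing subgroup effects on the outcome, $\tau_k$, on subgroup effects on the mediator, $\gamma_k$. The slope yields the indirect effect under two conditions. Direct effects must be uncorrelated with $\gamma_k$, and the indirect effect per unit of $\gamma_k$ must be unrelated to $\gamma_k$. Both are doubtful when one trait, such as political engagement, moderates several pathways. Fu lists correlated mechanisms and post-treatment confounders as open problems.

The pairs $(\tau_k,\gamma_k)$ cannot settle these problems, since any slope $\beta$ fits them with direct effects $\tau_k-\beta\gamma_k$. But an experiment reports more. Each subgroup has a *table* of outcomes by treatment arm and mediator level. Randomization gives both arms the same mix of unobserved traits, and this ties the cells of the table together. Heterogeneity across subgroups reveals the ties, and they can determine the missing counterfactuals.

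Section 3 contains the main result. We regress one treated cell on the other cells, across subgroups. If the regression fits and the tables are linearly dependent, its coefficients give the average causal mediation effect (ACME). Otherwise no method can recover the ACME from the tables under our assumptions, and we characterize the identified set. Confounders may be unmeasured, may be induced by treatment, and may modify the direct effect, the first stage and the mediator's effect at once. Their number need not be known.

The one assumption beyond randomization is general position: the tables satisfy no accidental linear relation. Section 4 shows that it holds almost surely under diffuse heterogeneity, for every outcome mechanism and however strongly the mechanisms are correlated. That section also counts the subgroups required and treats continuous mediators. Section 5 develops estimation and inference. Section 6 gives an example in which both standard methods have the wrong sign, and Section 7 discusses limitations.

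## 2 Causal Mediation Framework

### 2.1 Running Example

A campaign randomizes a get-out-the-vote mailer within each of several towns. The mediator is whether the voter feels watched by neighbors, and the outcome is turnout. Engaged voters vote more, feel watched more readily, and respond more to the mailer as a simple reminder. Engagement is unmeasured and varies across towns. It therefore confounds the mediator within towns and makes the mechanisms correlated between towns.

### 2.2 Causal Decomposition

Let $G\in\{1,\dots,K\}$ be a pre-treatment subgroup, with known shares $\pi_k>0$, and let $T\in\{0,1\}$ be the treatment. The mediator $M$ has $J\ge2$ levels, which need not be ordered. The vector $Y$ collects the recorded outcomes, and $y$ is the coordinate of interest. Potential values are $M(t)$, $Y(t,m)$ and $y(t,m)$. We observe $M=M(T)$ and $Y=Y(T,M)$. The ACME is

$$
\eta=\mathbb E[y(1,M(1))-y(1,M(0))]=\mathbb E[y(1,M(1))]-\sum_m\theta_m,\qquad 
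\theta_m=\mathbb E[y(1,m)\mathbf 1\{M(0)=m\}].
$$

The other natural indirect effect follows by exchanging the arms (Robins and Greenland 1992).

A *type* is a latent variable $U$ such that the law of $Y(t,m)$ given $(U,G,M(0),M(1))$ depends only on $(t,m,U)$. We call this law the *outcome mechanism*. A type always exists, because $U$ can list all potential outcomes. The *profile* $\nu_k$ of subgroup $k$ is its distribution of $(U,M(0),M(1))$.

**Assumption 1 (Randomization).** Given $G$, the treatment is independent of $U$ and all potential values, and both arms have positive probability.

### 2.3 Strategies Based on Instruments and Proxies

A confounded mediator can be handled with an instrument that has no direct effect (Frölich and Huber 2017), with heteroskedasticity and restrictions on effect heterogeneity (Sun and Ye 2020), or with proxies that satisfy exclusion restrictions (Dukes, Shpitser and Tchetgen Tchetgen 2023; Zhang, Shan and Li 2026). Our regression coefficients resemble the bridge functions of Miao, Geng and Tchetgen Tchetgen (2018). Here, however, the treatment and the mediator may affect every outcome, and the subgroup may affect the mediator.

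### 2.4 Strategies Based on Heterogeneous Effects

Ten Have et al. (2007), Small (2012), Reardon and Raudenbush (2013) and Faleh, Morelli and Brandt (2026) use treatment-by-subgroup interactions as instruments. Wang et al. (2020), Fu (2024) and de Chaisemartin and Deeb (2024) regress outcome effects on mediator effects. These methods require direct effects to be constant or unrelated to the first stage, as in Kolesár et al. (2015). Van der Laan, Kallus and Bibaut (2025) allow a nonparametric response across many experiments, but exclude direct effects.

The closest technique is that of Wu and Mao (2025), who regress treated-arm frequencies on control-arm frequencies across trials. Assuming invariant transitions between potential outcomes, they identify joint distributions and principal effects; see also Jiang, Ding and Geng (2016). Those estimands do not involve setting the mediator. Han and Xu (2025) use linear relations among outcome distributions with a valid instrument. The idea that a genericity assumption turns a testable restriction into identification appears in Entner, Hoyer and Spirtes (2013) and Huber, Kloiber and Lafférs (2024). Their tests certify that confounding is absent, whereas our conditions apply when it is present.

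## 3 Identification with Heterogeneous Tables

Fix linearly independent, integrable features $\phi(Y)=(1,y,\phi_3(Y),\dots,\phi_p(Y))$, and let $C$ be the convex hull of their range. A *cell* is a pair $(t,m)$. The *table* $v_k\in\mathbb R^{2Jp}$ has one block per cell:

$$
v_{k,tm}=\mathbb E[\phi(Y)\mathbf 1\{M=m\}\mid T=t,G=k].
$$

With $\phi=(1,y)$, a table records cell shares and cell means. With categorical $Y$ and a full set of features, it is the entire observed distribution in the subgroup.

Let $b_{tm}(u)=\mathbb E[\phi(Y(t,m))\mid U=u]\in C$, and collect these blocks in $b(u)$. For $b\in\mathbb R^{2Jp}$, let $e(b,m,m')$ keep the blocks $b_{0m}$ and $b_{1m'}$ and set the others to zero. Thus $e(b(u),m,m')$ is the table of a *pure subgroup*, in which everyone has type $u$, $M(0)=m$ and $M(1)=m'$. By Assumption 1,

$$
v_k=\mathbb E[e(b(U),M(0),M(1))\mid G=k].\tag{1}
$$

Let $S$ be the span of the observed tables and $S^*$ the span of all pure tables. Then $S\subseteq S^*$.

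**Assumption 2 (General Position).** For some type $U$ satisfying Assumption 1, $\dim S=\min(K,\dim S^*)$.

In words, the tables are as varied as the types permit. The researcher need not know $U$ or $S^*$.

For each mediator level $m$, consider the regression across subgroups

$$
\mathbb E[y\mathbf 1\{M=m\}\mid T=1,G=k]
=\sum_{m'}\beta^m_{0m'}\cdot v_{k,0m'}-\sum_{m'\ne m}\beta^m_{1m'}\cdot v_{k,1m'},
\qquad k=1,\dots,K.\tag{2}
$$

Define the *contrast* $h^m$ by $h^m(1,m,Y)=y$, and $h^m(t,m',Y)=\beta^m_{tm'}\cdot\phi(Y)$ in the other cells. Equation (2) says that $h^m(T,M,Y)$ has the same mean in both arms of every subgroup.

A population has *overlap* if $\mathbb P(M(t)=m\mid U,G)>0$ and each $b_{tm}(u)$ is in the relative interior of $C$. For categorical outcomes, the latter says that every category is possible.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. Consider two observable conditions:*

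- *Dependence: $v_1,\dots,v_K$ are linearly dependent.*
- *Exact fit: for every $m$, equation (2) has a solution.*

*(1) If both hold, then any solutions give $\theta_m=\sum_k\pi_k\,\beta^m_{0m}\cdot v_{k,0m}$, and*

$$
\eta=\sum_k\pi_k\Big(\mathbb E[y\mid T=1,G=k]-\sum_m\beta^m_{0m}\cdot v_{k,0m}\Big).\tag{3}
$$

*The term in parentheses is the ACME of subgroup $k$.*

*(2) If either fails and the population has overlap, then $\eta$ is not identified from the tables. Every value in some open interval around $\eta$ is the ACME of a population that satisfies both assumptions and has the same tables.*

Proofs are collected in the Supplementary Information (SI).

The intuition is as follows. Dependence signals that the observed subgroups have exhausted the ways in which tables can vary. A relation that holds in all of them therefore holds in a pure subgroup whose mediator does not move. In that subgroup the whole treatment effect is direct. So $\beta^m_{0m}$ converts control outcomes into expected treated outcomes, type by type, with the mediator fixed.

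**Remark 1.** Two familiar methods are restricted versions of (2). If $h^m$ equals one constant outside the cell $(1,m)$, then (3) is the mediation formula (Pearl 2001). If $h^m(t,m',Y)=y+\beta(m-m')+\delta(1-t)$, then (2) reads $\tau_k=\delta+\beta\gamma_k$, which is Fu's regression with a constant direct effect. Freeing the coefficients on the outcome is what accommodates correlated mechanisms.

The next result covers all cases. Put $\bar S=S$ under dependence and $\bar S=\mathbb R^{2Jp}$ otherwise. Define the convex cone

$$
\mathcal Z=\{sb:\ s\ge0,\ b\in C^{2J},\ e(b,m,m')\in\bar S\text{ for all }m,m'\}.
$$

**Theorem 2.** *Under Assumptions 1 and 2, the sharp identified set for $\sum_m\theta_m$, given the tables, is*

$$
\Big\{\sum_{k,m,m'}\pi_k\,[z^{kmm'}_{1m}]_y\ :\ z^{kmm'}\in\mathcal Z,\ \ \sum_{m,m'}e(z^{kmm'},m,m')=v_k\text{ for all }k\Big\},
$$

*where $[\cdot]_y$ is the coordinate corresponding to $y$.*

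For categorical outcomes, the endpoints solve linear programs with $2KJ^3p$ variables, in the tradition of Balke and Pearl (1997). Without dependence they are the bounds implied by randomization alone, which Sjölander (2009) gave for binary variables.

## 4 How Much Heterogeneity Is Needed?

**Diffuse subgroups.** General position follows from random variation in profiles.

**Proposition 1.** *For every outcome mechanism, Assumption 2 holds with probability one in either of the following cases.*

*(1) There are finitely many types, and the type shares and type-specific mediator probabilities of the $K$ subgroups have a joint density.*

*(2) The type space is Polish, $b$ is continuous, and $\nu_k=(1-\epsilon)\nu_k^0+\epsilon D_k$ with $0<\epsilon\le1$. Here the $\nu_k^0$ are arbitrary fixed profiles, the $D_k$ are independent Dirichlet processes whose mean $\bar\nu$ has full support, and $b$ is integrable under $\bar\nu$ and each $\nu_k^0$.*

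Neither case limits the correlation between direct effects and effects on the mediator.

**The number of subgroups.** Exact fit holds when the latent traits show up in the outcomes of every cell.

**Proposition 2.** *Suppose $b_{tm}(u)=L_{tm}f(u)$, where the vectors $f(u)$ span $\mathbb R^d$ and each $p\times d$ matrix $L_{tm}$ has rank $d$. Then exact fit holds and $\dim S^*=(2J-1)d$. Under Assumptions 1 and 2 and overlap, the identified set is a single point if and only if $K>(2J-1)d$.*

This covers $d$ latent classes whose feature means are linearly independent in each cell. It also covers

$$
y(t,m)=\mu_{tm}+\lambda_{tm}U+\varepsilon_{tm},\qquad \lambda_{tm}\ne0,\quad \mathbb E[\varepsilon_{tm}\mid U]=0,
$$

in which treatment, mediator and a continuous confounder all interact. Here $d=2$, so for a binary mediator the cell shares and means from seven subgroups suffice. The researcher does not need to know that this model holds. Each further outcome feature can accommodate one further latent dimension.

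**Structured subgroups.** Subgroups may fail to be diffuse, for example because they share the distribution of some confounder. Genericity of the outcome mechanism can then replace Assumption 2, at the price of two further observable checks.

**Proposition 3.** *Let $Y$ have $p$ categories and a full set of features. Fix any finite type space and any profiles, and assume only Assumption 1. For Lebesgue-almost every outcome mechanism, the following holds. Suppose that in no cell do $v_{1,tm},\dots,v_{K,tm}$ span $\mathbb R^p$. If (2) is solvable for a level $m$, and all its solutions give the same value of $\sum_k\pi_k\beta^m_{0m}\cdot v_{k,0m}$, then that value is $\theta_m$.*

Thus, with finitely many types, if the data pass the checks in both Theorem 1 and Proposition 3, formula (3) can fail only when the profiles *and* the outcome mechanism are both exceptional.

**Continuous mediators.** Now let $M$ and $U$ be Euclidean vectors with finite moments, and replace $G$ by arbitrary moderators $X$. Given $(U,X,M(0),M(1))$, let $Y(t,M(t'))$ have law $B(\cdot\mid t,M(t'),U)$. The analogue of $S=S^*$ is the following.

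**Assumption 3 (Rich Moderators).** If $a(t,m,u)$ is continuous and polynomially bounded, and $\mathbb E[a(1,M(1),U)-a(0,M(0),U)\mid X]=0$ almost surely, then $a(1,m,u)=a(0,m,u)$ for all $m,u$.

Call a contrast $h$ *regular* if $a_h(t,m,u)=\int h(t,m,\cdot)\,dB(\cdot\mid t,m,u)$ is continuous and $a_{|h|}$ is polynomially bounded.

**Theorem 3.** *(1) Suppose Assumptions 1 and 3 hold. Let $(h^m)$ be a jointly measurable family of regular contrasts with $h^m(1,m,Y)=y$, each having equal means in the two arms given $X$. Then, provided the expectations exist,*

$$
\mathbb E[y(1,M(0))]=\mathbb E\big[\mathbb E[h^M(0,M,Y)\mid T=0,X]\big].
$$

*(2) Assumption 3 holds if, given $X$, each $(U,M(t))$ is normal with mean $(\xi(X),\zeta_t(X))$ and a fixed nonsingular covariance, and the support of $(\xi,\zeta_0,\zeta_1)$ has an interior point.*

Part (2) needs only local variation in the confounder, the baseline mediator and the first stage, and these three may be dependent. As an example of suitable contrasts, let $Y(t,m)=Q_{tm}(U)$ with each $Q_{tm}$ invertible. Subject to regularity, one can take $h^m(t,m',Y)=[Q_{1m}(Q_{tm'}^{-1}(Y))]_y$.

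## 5 Estimation and Inference

We return to a discrete mediator. Write (2) as $g_m=A_m\beta^m$, and write the formula for $\theta_m$ as $\ell_m^\top\beta^m$. Replace the tables by sample tables from $N$ observations. Let $\tilde A_m$ be $\hat A_m$ with its singular values below $\epsilon_N$ set to zero, where $\epsilon_N\to0$ and $\sqrt N\epsilon_N\to\infty$. Define $\hat\eta$ by (3) with $\hat\beta^m=\tilde A_m^+\hat g_m$, where $+$ denotes the pseudoinverse.

Let $h^m$ be the contrast for $\beta^m=A_m^+g_m$, let $w^m=(A_m^+)^\top\ell_m$, and put

$$
\psi_{k1}=\pi_ky-\sum_mw_k^mh^m(1,M,Y),\qquad
\psi_{k0}=\pi_kh^M(0,M,Y)-\sum_mw_k^mh^m(0,M,Y).
$$

**Proposition 4.** *Suppose the conditions of Theorem 1(1) hold and $\phi(Y)$ has finite variance. Let the subgroup-arms be independent random samples whose shares of $N$ converge to $\omega_{kt}>0$. Then*

$$
\sqrt N(\hat\eta-\eta)\xrightarrow{d}\mathcal N\Big(0,\sum_{k,t}\operatorname{Var}(\psi_{kt}\mid G=k,T=t)/\omega_{kt}\Big),
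$$

*and the plug-in variance estimator is consistent. The same threshold decides dependence and exact fit correctly with probability tending to one.*

Finite samples cannot establish exact fit, and genericity alone gives no uniform guarantee (Robins et al. 2003). We therefore give a quantitative version. Let the $K$ profiles be i.i.d., and let expectations, including $\eta$, average over profiles. Each arm of each subgroup contains $2n$ independent units, where $n\ge1$. Write $r_a(\nu)=\mathbb E_\nu[a(1,M(1),U)-a(0,M(0),U)]$.

**Assumption 4 (Strength of Heterogeneity).** For every bounded $a$ and every $m$,

$$
\big(\mathbb E[\mathbf 1\{M(0)=m\}(a(1,m,U)-a(0,m,U))]\big)^2\le\Lambda^2\,\mathbb P(M(0)=m)\,\mathbb E[r_a(\nu)^2].
$$

This restricts only the profiles. Suppose they are Dirichlet processes with concentration $\kappa$, and $\mathbb P(M(1)=m\mid U,M(0)=m)\ge c_0$ in the pooled population. Then the assumption holds with $\Lambda^2=(\kappa+1)/c_0$, whatever the type space (SI A.9). In general, $\Lambda$ is a sensitivity parameter.

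Take any fixed contrasts with $|h^m|\le H$ and $h^m(1,m,Y)=y$. They may be learned by any method from other subgroups. Let $r_{km}$ be the difference between the arm means of $h^m$ in subgroup $k$, and let $R=\mathbb E\sum_mr_{km}^2$ be the *misfit*. Split each arm in half to obtain two estimates $\hat r_{km}$ and $\hat r'_{km}$, and set $\hat R=K^{-1}\sum_{k,m}\hat r_{km}\hat r'_{km}$. Let $\hat\eta_h$ be the average, over subgroups, of the treated mean of $y$ minus the control mean of $h^M(0,M,Y)$.

**Theorem 4.** *(1) Under Assumptions 1 and 4, for every outcome mechanism and all $K,n\ge1$, the interval*

$$
\hat\eta_h\pm\left\{H\sqrt{\frac8{\alpha K}}+\Lambda\left[\sqrt{\max(\hat R,0)}+4H\sqrt{\frac J{\alpha K}}+H\sqrt{\frac{2J}n}\Big(\frac2{\alpha K}\Big)^{1/4}\right]\right\}
$$

*covers $\eta$ with probability at least $1-\alpha$. Its expected length is $O(\sqrt R+K^{-1/2}+n^{-1/2}K^{-1/4})$, with a constant depending only on $\alpha,J,H,\Lambda$.*

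*(2) There are constants $\Lambda_0,c>0$ and a population with binary $M$ and $Y$, which satisfies Assumption 4 with $\Lambda_0$ and has contrasts with $R=0$ and $H=1$, such that the following holds. Any interval with coverage at least $3/4$ over all populations satisfying Assumptions 1 and 4 with $\Lambda_0$ has expected length at least $c(K^{-1/2}+n^{-1/2}K^{-1/4})$ in that population.*

Observable misfit thus bounds causal error. When the contrasts fit, two units per arm are enough for root-$K$ inference.

## 6 Illustration

We evaluate the running example analytically. Let $U=1$ indicate an engaged voter, and let the turnout probability be

$$
0.3+0.3u+0.3tu-0.1m.
$$

Feeling watched provokes a backlash, while the reminder works on engaged voters. A town's engaged share $\rho$ is uniform on $[0.2,0.8]$. Its probabilities $\mathbb P(M(t)=1\mid U=u)$ are drawn independently and uniformly within $0.1$ of $0.2,0.4,0.3,0.9$, for $(t,u)=(0,0),(0,1),(1,0),(1,1)$ respectively. Then $\mathbb E\gamma_k=0.3$, so the ACME over all towns is $-0.03$.

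*Mediation formula.* Among treated voters, the engaged share is $0.75$ when $M=1$ and $0.125$ when $M=0$. The apparent effect of the mediator is $0.6(0.625)-0.1=0.275$.

*Regression on effects.* The direct effect is $0.3\rho$. Its covariance with $\gamma_k$ is $0.0036$, and $\operatorname{Var}(\gamma_k)=16/1875$. The slope is therefore $-0.1+27/64\approx0.322$.

*Regression on tables.* By Propositions 1 and 2, seven towns almost surely suffice to obtain $h^m(0,m,Y)=2y-0.3+0.1m$. The control means of $y$ and $M$ are $0.42$ and $0.3$, so $\sum_m\theta_m=0.57$. Treated turnout is $0.54$.

| Method | Population value |
|---|---|
| True ACME | $-0.0300$ |
| Pooled mediation formula | $+0.0825$ |
| Regression of $\tau_k$ on $\gamma_k$ | $+0.0966$ |
| Formula (3) | $-0.0300$ |

The two standard methods nearly agree, and both have the wrong sign.

## 7 Discussion and Extension

Assumption 2 is substantive. Any experimental data are compatible with a mediator that has no effect, so some assumption is unavoidable. Ours excludes coincidences, as faithfulness does in graphical models. It also requires variation in both arms. If all subgroups have the same control arm, their tables cannot span $S^*$, and restrictions such as Fu's remain useful. The two sets of assumptions are not nested.

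Exact fit is demanding when many latent traits matter and few outcomes are recorded. This has a design implication: researchers should record several outcomes and seek subgroups that differ in baseline levels as well as in effects. Isolated variation across sites can be averaged out. Suppose each site draws its own outcome mechanism independently of its size, profile and moderators. Then $U$ remains a type for subgroups that pool the population of sites by those moderators.

Post-treatment confounders need no separate theory, because $U$ may contain their potential values. Theorem 1 then says when the tables resolve them. For a multivalued treatment, the results apply to each pair of arms. For continuous mediators we have proved sufficiency only.

## 8 Conclusion

Heterogeneous effects can identify a mechanism that is both confounded and correlated with other mechanisms. For discrete mediators and subgroups in general position, two observable conditions decide whether they do. When the conditions hold, a linear regression on subgroup tables gives the mediation effect. When they fail, sharp bounds describe what the tables still reveal, and a finite-sample interval relates the misfit to the possible error.

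## References

Balke, A. and J. Pearl (1997). Bounds on treatment effects from studies with imperfect compliance. *JASA* 92.

de Chaisemartin, C. and A. Deeb (2024). Estimating treatment-effect heterogeneity across sites, in multi-site randomized experiments with few units per site. arXiv:2405.17254.

Dukes, O., I. Shpitser and E. Tchetgen Tchetgen (2023). Proximal mediation analysis. *Biometrika* 110.

Entner, D., P. Hoyer and P. Spirtes (2013). Data-driven covariate selection for nonparametric estimation of causal effects. *AISTATS*.

Faleh, R., S. Morelli and H. Brandt (2026). Representation learning for semiparametric causal mediation analysis under no essential heterogeneity. arXiv:2607.10540.

Ferguson, T. (1973). A Bayesian analysis of some nonparametric problems. *Annals of Statistics* 1.

Frölich, M. and M. Huber (2017). Direct and indirect treatment effects: Causal chains and mediation analysis with instrumental variables. *JRSS B* 79.

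Fu, J. (2024). Extracting mechanisms from heterogeneous effects: An identification strategy for mediation analysis. arXiv:2403.04131.

Han, S. and H. Xu (2025). On quantile treatment effects, rank similarity, and variation of instrumental variables. arXiv:2510.16681.

Huber, M., K. Kloiber and L. Lafférs (2024). Testing identification in mediation and dynamic treatment models. arXiv:2406.13826.

Imai, K., L. Keele and T. Yamamoto (2010). Identification, inference and sensitivity analysis for causal mediation effects. *Statistical Science* 25.

Ingster, Y. and I. Suslina (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models*. Springer.

Jiang, Z., P. Ding and Z. Geng (2016). Principal causal effect identification and surrogate end point evaluation by multiple trials. *JRSS B* 78.

Kolesár, M., R. Chetty, J. Friedman, E. Glaeser and G. Imbens (2015). Identification and inference with many invalid instruments. *JBES* 33.

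Low, M. (1997). On nonparametric confidence intervals. *Annals of Statistics* 25.

Miao, W., Z. Geng and E. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Pearl, J. (2001). Direct and indirect effects. *UAI*.

Reardon, S. and S. Raudenbush (2013). Under what assumptions do site-by-treatment instruments identify average causal effects? *Sociological Methods & Research* 42.

Robins, J. and S. Greenland (1992). Identifiability and exchangeability for direct and indirect effects. *Epidemiology* 3.

Robins, J., R. Scheines, P. Spirtes and L. Wasserman (2003). Uniform consistency in causal inference. *Biometrika* 90.

Sjölander, A. (2009). Bounds on natural direct effects in the presence of confounded intermediate variables. *Statistics in Medicine* 28.

Small, D. (2012). Mediation analysis without sequential ignorability. arXiv:1109.1070.

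Sun, B. and T. Ye (2020). Semiparametric causal mediation analysis with unmeasured mediator-outcome confounding. arXiv:2012.06762.

Ten Have, T. et al. (2007). Causal mediation analyses with rank preserving models. *Biometrics* 63.

van der Laan, L., N. Kallus and A. Bibaut (2025). Nonparametric instrumental variable inference with many weak instruments. arXiv:2505.07729.

Wang, Z., X. Yin, T. Li and L. Hong (2020). Causal meta-mediation analysis. arXiv:2006.09666.

Wu, P. and X. Mao (2025). The promises of multiple experiments: Identifying joint distribution of potential outcomes. arXiv:2504.20470.

Zhang, X., J. Shan and W. Li (2026). Proximal mediation analysis with unmeasured treatment-induced confounding. arXiv:2607.02901.

# Supplementary Information

## A Proofs

We use repeatedly the fact that an integrable random vector taking values in a convex subset of Euclidean space has its mean in that set.

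### A.1 Proof of Theorem 1(1)

Dependence gives $\dim S<K$. Assumption 2 then gives $\dim S=\dim S^*$, so $S=S^*$.

Let $\beta^m_{1m}$ be the vector that selects the coordinate $y$. By (2), the linear functional

$$
v\mapsto\sum_{m'}\beta^m_{1m'}\cdot v_{1m'}-\sum_{m'}\beta^m_{0m'}\cdot v_{0m'}
$$

vanishes on $S$, and hence at every $e(b(u),m,m)$. That is,

$$
\mathbb E[y(1,m)\mid U=u]=\beta^m_{0m}\cdot b_{0m}(u).
$$

Multiply by $\mathbf 1\{M(0)=m\}$ and average within subgroup $k$. By the definition of a type and (1),

$$
\mathbb E[y(1,m)\mathbf 1\{M(0)=m\}\mid G=k]=\beta^m_{0m}\cdot v_{k,0m}.
$$

Randomization identifies $\mathbb E[y(1,M(1))\mid G=k]$. Summing over $m$ and $k$ completes the proof. ∎

### A.2 Proof of Theorem 2

Consider a population that satisfies the assumptions and has the given tables. Under dependence $S^*=S$, so in all cases $S^*\subseteq\bar S$. Hence $b(U)$ takes values in the convex set

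$$
\{b\in C^{2J}:e(b,m,m')\in\bar S\text{ for all }m,m'\}.
$$

It follows that

$$
z^{kmm'}=\mathbb E[b(U)\mathbf 1\{M(0)=m,M(1)=m'\}\mid G=k]\tag{4}
$$

belongs to $\mathcal Z$. These vectors satisfy the constraints by (1), and the objective equals $\sum_m\theta_m$.

Conversely, take feasible vectors $z^{kmm'}=s^{kmm'}b^{kmm'}$. The constant feature in the constraints gives $\sum_{m,m'}s^{kmm'}=1$. Create one type for each triple with $s^{kmm'}>0$. It occurs in subgroup $k$ with probability $s^{kmm'}$ and has $(M(0),M(1))=(m,m')$. Draw its potential outcomes from laws with feature means $b^{kmm'}$, which exist because each block lies in $C$. Randomize the treatment.

This population has the given tables and the given objective value. If the tables are independent, then $\dim S=K\le\dim S^*$. If they are dependent, every pure table lies in $S$ by the definition of $\mathcal Z$, so $S^*=S$. Assumption 2 holds in both cases. ∎

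### A.3 Proof of Theorem 1(2)

We first find a level $m$ and a vector $\Delta\in\bar S$ that vanishes outside the cell $(1,m)$, has zero constant coordinate, and has $[\Delta_{1m}]_y\ne0$.

If dependence fails, this is immediate because $\bar S=\mathbb R^{2Jp}$. If (2) has no solution for $m$, some $w\in\mathbb R^K$ is orthogonal to every regressor but not to the response. Take $\Delta=\sum_kw_kv_k$. Its constant coordinate is zero because every element of $S$ has equal total mass in the two arms.

Next, make $M(0)$ and $M(1)$ independent given $(U,G)$, keeping their conditional marginals and the outcome mechanism. This changes neither the tables, nor $S^*$, nor $\eta$. Fix $k$ and $m'\ne m$. By overlap, the vector (4) is now $sb$ with $s>0$ and every block of $b$ in the relative interior of $C$.

The features are linearly independent, so the affine hull of $C$ is the whole hyperplane with constant coordinate one. Thus $b+\epsilon\Delta/s\in C^{2J}$ for small $|\epsilon|$. Each $e(\Delta,\cdot,\cdot)$ equals $\Delta$ or zero, and so lies in $\bar S$. Therefore $z^{kmm'}+\epsilon\Delta\in\mathcal Z$.

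The constraints are unaffected because $e(\Delta,m,m')=0$. The objective changes by $\epsilon\pi_k[\Delta_{1m}]_y$. Theorem 2 gives the result. ∎

### A.4 Proof of Proposition 1

It suffices to show that, given the earlier profiles, $v_k$ lies in any fixed proper subspace $V$ of $S^*$ with probability zero. The span then gains one dimension with each subgroup until it equals $S^*$.

Choose a linear functional $l$ that vanishes on $V$ but not on $S^*$. The function $F(u,m,m')=l(e(b(u),m,m'))$ is not identically zero, and $l(v_k)=\int F\,d\nu_k$.

In case (1), $l(v_k)$ is a polynomial in the type shares and mediator probabilities of subgroup $k$. It is nonzero at some pure subgroup, so its zero set is Lebesgue-null. These parameters have a conditional density, which proves the claim.

In case (2), if $F$ is constant then $l(v_k)\ne0$. Otherwise, continuity and full support give a number $s$ such that $E=\{F>s\}$ has $0<\bar\nu(E)<1$. By the gamma representation of the Dirichlet process (Ferguson 1973),

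$$
D_k=WD'+(1-W)D'',
$$

where $D'$ and $D''$ are random probability measures on $E$ and $E^c$, and $W$ is an independent nondegenerate beta variable. Since $\int F\,dD'>s\ge\int F\,dD''$, the quantity $l(v_k)$ is strictly increasing in $W$. It is therefore zero with probability zero. ∎

### A.5 Proof of Proposition 2

The vectors that have $f(u)$ in cells $(0,m)$ and $(1,m')$, and zero elsewhere, span

$$
\Big\{z\in(\mathbb R^d)^{2J}:\sum_mz_{0m}=\sum_mz_{1m}\Big\}.
$$

This space has dimension $(2J-1)d$. Its image under the injective block map $(L_{tm})$ is $S^*$.

Each $L_{tm'}$ has a left inverse. We can therefore choose $\beta^m_{tm'}$ such that $\beta^m_{tm'}\cdot b_{tm'}(u)=[b_{1m}(u)]_y$ for every $u$. The resulting contrast has mean $\mathbb E[y(1,m)\mid G=k]$ in both arms, so exact fit holds.

By Assumption 2, dependence is equivalent to $K>(2J-1)d$. Theorem 1 completes the proof. ∎

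### A.6 Proof of Proposition 3

Work in the coordinates given by category indicators. For a cell $c=(t,m)$, let $\sigma_{kc}(u)=\mathbb P(U=u,M(t)=m\mid G=k)$. Then $v_{kc}=B_c\sigma_{kc}$, where $B_c$ is column-stochastic. Let $W_c$ be the span of $\sigma_{1c},\dots,\sigma_{Kc}$, with dimension $r$.

We claim that almost every $B_c$ has rank $\min(r,p)$ on $W_c$. This is trivial if $r=0$. Otherwise, the relevant minors are polynomials on the affine space of matrices with column sums one, so one example in that space suffices. Choose a basis $x_1,\dots,x_r$ of $W_c$ in which $x_1$ has mass one and the others have mass zero, and extend it by vectors of mass zero. With $\mathbf e_j$ the unit vectors, map $x_1$ to $\mathbf e_1$, map $x_j$ to $\mathbf e_j-\mathbf e_1$ for $2\le j\le\min(r,p)$, and map the rest to zero. This map preserves mass and has the required rank.

By hypothesis $\dim B_cW_c<p$. Hence, outside a null set, every $B_c$ is injective on $W_c$.

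Use the notation of Section 5. Agreement of all solutions means that $\ell_m\perp\ker A_m$, so $\ell_m=A_m^\top w$ for some $w$. Explicitly,

$$
\sum_kw_kv_{k,0m}=\sum_k\pi_kv_{k,0m},\qquad \sum_kw_kv_{kc}=0\quad\text{for }c\notin\{(0,m),(1,m)\}.
$$

By injectivity the same equations hold for $\sigma$. Both arms have the same type distribution, so $\sum_{m'}\sigma_{k,1m'}=\sum_{m'}\sigma_{k,0m'}$. Therefore

$$
\sum_kw_k\sigma_{k,1m}=\sum_k\pi_k\sigma_{k,0m}.
$$

Integrating $\mathbb E[y(1,m)\mid U=u]$ against both sides gives $w^\top g_m=\theta_m$. Finally, $w^\top g_m=w^\top A_m\beta^m=\ell_m^\top\beta^m$. ∎

### A.7 Proof of Theorem 3

(1) By randomization, equality of the arm means says that $a_{h^m}$ satisfies the premise of Assumption 3. Hence, for all $m,u$,

$$
a_{h^m}(0,m,u)=a_{h^m}(1,m,u)=\int y\,dB(\cdot\mid1,m,u).
$$

Set $m=M(0)$ and $u=U$, and take expectations.

(2) Let $\bar a_t(\xi,\zeta)$ be the mean of $a(t,M,U)$ when $(U,M)$ is normal with mean $(\xi,\zeta)$ and the covariance of arm $t$. This function is real analytic. The premise gives $\bar a_1(\xi,\zeta_1)=\bar a_0(\xi,\zeta_0)$ almost surely. By continuity the equality holds on the support, and by analyticity it holds everywhere. So neither $\bar a_t$ depends on $\zeta$.

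Convolution with a nonsingular normal density commutes with translations. It is injective on continuous, polynomially bounded functions, because the Fourier transform of the density has no zeros. Thus $a(t,m,u)=a_t(u)$ does not depend on $m$. Now $\bar a_t$ is the convolution of $a_t$ with the centered conditional density of $U$, which is the same in both arms. Injectivity gives $a_0=a_1$. ∎

### A.8 Proof of Proposition 4

Drop the index $m$. By Theorem 1 all solutions of (2) give the same $\ell^\top\beta$, so $\ell=A^\top w$. By construction, $w$ is in the column space of $A$ and $\beta$ is in its row space.

The sample tables have error $O_p(N^{-1/2})$. By Weyl's inequality, thresholding recovers the ranks of $A$, of $(A,g)$ and of the matrix of tables with probability tending to one. This proves the last claim. It also gives $\tilde A-A=O_p(N^{-1/2})$ and $\tilde A^+\to A^+$ in probability.

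Let $P=\tilde A\tilde A^+$ and $Q=\tilde A^+\tilde A$. Then

$$
(I-P)w=(I-P)(A-\tilde A)A^+w=O_p(N^{-1/2}),
$$

and likewise $(I-Q)\beta=O_p(N^{-1/2})$. The vectors $x=\hat g-\hat A\beta$ and $z=\hat\ell-\hat A^\top w$ are also $O_p(N^{-1/2})$. Since $\hat A\tilde A^+=P$ and $\tilde A^+\hat A=Q$,

$$
\hat\ell^\top\tilde A^+\hat g=w^\top\tilde A\beta+w^\top Px+z^\top Q\beta+O_p(N^{-1}).
$$

We may drop $P$ and $Q$ at a cost of $O_p(N^{-1})$. We may replace $\tilde A$ by $\hat A$ at the same cost, because $\hat A-\tilde A=(I-P)(\hat A-\tilde A)$. Hence

$$
\hat\ell^\top\tilde A^+\hat g=\hat\ell^\top\beta+w^\top(\hat g-\hat A\beta)+O_p(N^{-1}).
$$

Summing over $m$ gives $\hat\eta=\sum_k(\bar\psi_{k1}-\bar\psi_{k0})+O_p(N^{-1})$, where bars denote sample means. The leading term has mean $\eta$, and the central limit theorem applies. Consistency of $\tilde A^+$ gives consistent estimates of $\beta$ and $w$, and hence of the variance. ∎

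### A.9 Proof of Theorem 4

**The Dirichlet example.** Put $F=a(1,M(1),U)-a(0,M(0),U)$ and $D=a(1,m,U)-a(0,m,U)$. The variance formula for the Dirichlet process gives

$$
\mathbb E[r_a^2]=(\mathbb EF)^2+\frac{\operatorname{Var}F}{\kappa+1}\ge\frac{\mathbb EF^2}{\kappa+1}\ge\frac{c_0}{\kappa+1}\,\mathbb E[\mathbf 1\{M(0)=m\}D^2].
$$

The Cauchy–Schwarz inequality then yields Assumption 4.

**Part (1).** Write $a^m=a_{h^m}$. Then $r_{km}=r_{a^m}(\nu_k)$ and

$$
\mathbb E\hat\eta_h-\eta=\sum_m\mathbb E\big[\mathbf 1\{M(0)=m\}(a^m(1,m,U)-a^m(0,m,U))\big].
$$

By Assumption 4 and Cauchy–Schwarz, this is at most $\Lambda\sqrt R$ in absolute value. Also $\operatorname{Var}\hat\eta_h\le4H^2/K$. By Chebyshev's inequality, $|\hat\eta_h-\mathbb E\hat\eta_h|\le H\sqrt{8/(\alpha K)}$ with probability at least $1-\alpha/2$.

Given $\nu_k$, the estimates $\hat r_{km}$ and $\hat r'_{km}$ are independent and unbiased, with variance at most $\sigma^2=2H^2/n$. Thus $\mathbb E\hat R=R$. Since $r_{km}^2\le4H^2$ and $\sigma^2\le2H^2$,

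$$
K\operatorname{Var}\hat R\le J\sum_m\mathbb E(r_{km}^2+\sigma^2)^2\le8JH^2R+J^2\sigma^4.\tag{5}
$$

So, with probability at least $1-\alpha/2$,

$$
R\le\hat R+4H\sqrt{J/(\alpha K)}\,\sqrt R+J\sigma^2\sqrt{2/(\alpha K)}.
$$

For nonnegative numbers, $x^2\le a+bx$ implies $x\le\sqrt a+b$. Hence $\sqrt R$ is at most the bracket in the theorem, and a union bound proves coverage. The length bound follows from (5) and

$$
\mathbb E\sqrt{\max(\hat R,0)}\le\big(R+(\operatorname{Var}\hat R)^{1/2}\big)^{1/2}.
$$

**Part (2).** We use the standard testing and mixture arguments (Low 1997; Ingster and Suslina 2003). Let $U\in\{-1,1\}$ and $M\in\{0,1\}$. Describe a profile by $q_t=\mathbb P(M(t)=1)$ and $s_{tm}=\mathbb E[U\mid M(t)=m]$, with $M(0)$ and $M(1)$ independent given $U$. Draw

$$
q_0,q_1\in\{0.4,0.6\},\qquad s_{10},s_{11}\in\{-0.1,0.1\},\qquad s_{00}\in\{0,0.2\}
$$

by independent fair coins. Choose $s_{01}$ so that $\mathbb EU$ is the same in both arms. Then $|s_{01}|\le0.55$, so all 32 profiles are valid.

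The quantity $r_a(\nu)$ is linear in the six coordinates

$$
1,\quad q_0,\quad q_1,\quad(1-q_0)s_{00},\quad(1-q_1)s_{10},\quad q_1s_{11}.
$$

These are linearly independent functions on the 32 profiles. Thus $a(1,m,u)-a(0,m,u)$, which is $r_a$ at a pure profile, is a linear combination of the 32 values of $r_a$, with coefficients that do not depend on $a$. Consequently one constant $\Lambda_0$ satisfies Assumption 4 for every law that gives each profile probability at least $1/64$.

Let $P_0$ have $\mathbb P(Y(t,m)=1\mid U)=1/4+m/2$. The contrasts equal to $1/4+m/2$ outside the cell $(1,m)$ have $R=0$ and $H=1$. We compare $P_0$ with two alternatives.

First, give $q_1=0.6$ probability $1/2+\epsilon$, with $\epsilon=K^{-1/2}/10$. This changes $\eta$ by $0.1\epsilon$. The chi-square divergence of the data from $P_0$ is at most $(1+4\epsilon^2)^K-1\le e^{0.04}-1$.

Second, keep the profile law and add $\epsilon u$ to the outcome probability in the cell $(1,0)$, with $\epsilon=n^{-1/2}K^{-1/4}/10$. This changes $\eta$ by

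$$
\epsilon\,\mathbb E[(1-q_1)s_{10}-(1-q_0)s_{00}]=-0.05\epsilon.
$$

Condition on a subgroup's observed mediators. Only the $j\le2n$ outcomes in that cell change in law. They are Bernoulli$(1/4\pm0.1\epsilon)$, with a common fair sign. With $x=(0.1\epsilon)^2/(3/16)$, one plus the conditional chi-square divergence is

$$
\tfrac12\big[(1+x)^j+(1-x)^j\big]\le\cosh(2nx)\le e^{n^2\epsilon^4}.
$$

The divergence for all $K$ subgroups is therefore at most $e^{0.0001}-1$.

Both alternatives are within total variation $1/4$ of $P_0$. For each of them, an interval with coverage $3/4$ contains both its ACME and that of $P_0$ with $P_0$-probability at least $1/4$. The expected length under $P_0$ is thus at least a quarter of each separation. Averaging the two bounds proves the claim. ∎
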